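\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
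\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Nb}{\overline N}
\newcommand{\Pb}{\overline P}
\newcommand{\nb}{\overline n}
\newcommand{\ub}{\overline u}
\newcommand{\Kh}{\widehat K}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Explicit Hilbert spaces for groups of real rank one]{Explicit Hilbert spaces for the unitary dual of linear groups of real rank one and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
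We give a closed formula for the Fourier transform of the Knapp--Stein operator of every principal series representation of $\Spin(n+1,1)$, $\SU(n,1)$, $\Sp(n,1)$ and $F_{4(-20)}$. For $\SU(n,1)$ we find all its eigenvalues. For $\Sp(n,1)$ we show that a diagonalization independent of the induction parameter does not exist in general. It follows that every non-trivial irreducible unitary representation of these groups is realized on a weighted $L^2$-space of operator-valued functions.\\
As an application, we decompose the restriction of each such representation to a minimal parabolic subgroup. The multiplicities are the stable multiplicities of $K$-types along a ray.
\end{abstract}

\maketitle

\section*{Introduction}

The irreducible unitary representations of a simple Lie group $G$ of real rank one have long been classified (see \cite{BB} and the references there). Most of them appear in the classification as completions of Harish-Chandra modules, which says little about the vectors in the Hilbert space. For analytic questions, such as the restriction to a non-compact subgroup, one would like a space of $L^2$-functions instead.

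For $G=\mathrm{SO}_0(n+1,1)$ such models were constructed by Arends, Bang-Jensen and Frahm \cite{ABF}. Their main theorem diagonalizes the Euclidean Fourier transform of the Knapp--Stein kernel attached to a self-dual representation of $M=\mathrm{SO}(n)$, up to a scalar function of the induction parameter. The argument uses that the maximal unipotent subgroup is abelian and that the restriction from $\mathrm{SO}(n)$ to $\mathrm{SO}(n-1)$ is multiplicity-free.

The goal of this paper is to treat all linear groups of rank one and all representations of $M$. The unipotent subgroup is then of Heisenberg type, its Fourier transform takes values in operators on Fock spaces, and multiplicities occur. For the trivial representation of $M$, the Fourier transform of the kernel is known from the work of Cowling \cite{Cow} (see also \cite{ACD,CH,Sta}). The group $\SU(2,1)$ was studied by Fabec \cite{Fab}, and Hermitian groups with one-dimensional inducing data by Frahm, Weiske and Zhang \cite{FWZ}. We know of no earlier formula for general vector-valued principal series outside the orthogonal family.

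Our results are as follows.

\subsection*{Principal series representations and intertwining operators}

Let $G$ be one of $\Spin(n+1,1)$, $\SU(n,1)$, $\Sp(n,1)$ with $n\geq2$, or $F_{4(-20)}$. Every connected linear simple group of real rank one that is not locally isomorphic to $\mathrm{SL}(2,\R)$ is a quotient of one of these. Let $P=MAN$ be a minimal parabolic subgroup. The opposite nilradical is $\fv\oplus\fz$, where $\fz$ is its center, and we put $p=\dim\fv$, $q=\dim\fz$ and $\rho=\frac p2+q$.

For $(\sigma,V_\sigma)\in\widehat M$ and $\lambda\in\C$, the principal series $I_{\sigma,\lambda}$ is a space of $V_\sigma$-valued functions on $\Nb$. The Knapp--Stein operator $A_{\sigma,\lambda}$ attached to a Weyl group representative $w$ is a convolution with a kernel $K_{\sigma,\lambda}$. Each $\mu\in\fz\setminus\{0\}$ gives a representation $\varpi_\mu$ of $\Nb$ on a Fock space $\F_\mu$. The Fourier transform $\Kh_{\sigma,\lambda}(\mu)$ of the kernel is an operator in $\F_\mu\otimes V_\sigma$.

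\subsection*{The Fourier transform of intertwining operators}

We realize $V_\sigma$ as the highest $A$-weight space $E_d$ of a finite-dimensional representation $E=E_d\oplus\dots\oplus E_{-d}$ of $G$. Let $\varpi=d\varpi_\mu\otimes1+1\otimes dE$. For orthonormal bases $(X_i)$ of $\fv$ and $(Z_j)$ of $\fz$ we put
$$ \cZ=\Big(-\sum_j\varpi(Z_j)^2\Big)^{1/2},\qquad \cN=-\frac1{2\cZ}\sum_i\varpi(X_i)^2. $$
Here $\cZ-|\mu|$ is nilpotent, and $\cN$ turns out to be diagonalizable with eigenvalues in $\frac p4+\mathbb N_0$.

\begin{thmalph}[see Theorem~\ref{thm:closed}]\label{A}
For every $\sigma\in\widehat M$, with $s=\lambda-d$,
$$ \Kh_{\sigma,\lambda}(\mu)=c(s)\,E(w)^{-1}\pr_{E_{-d}}\;\cZ^{-s}\,\frac{\Gamma\big(\cN+\frac{1-s}2\big)}{\Gamma\big(\cN+\frac{1+s}2\big)}\bigg|_{\F_\mu\otimes E_d}, $$
where
$$ c(s)=\frac{2(2\pi)^{p/2}\pi^{(q+1)/2}\,\Gamma(s)}{\Gamma\big(\frac{p+2-2s}4\big)\Gamma\big(\frac{\rho-s}2\big)}. $$
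\end{thmalph}

On polynomials of a fixed degree the right hand side is a finite sum, see \eqref{eq:lagrange}. It is natural to ask whether it can be diagonalized as in \cite{ABF}, by a decomposition of $\F_\mu\otimes V_\sigma$ that does not depend on $\lambda$. The answer depends on the group. We write $M_\mu$ for the stabilizer of $\mu$ in $M$.

\begin{thmalph}[see Theorems~\ref{thm:eigen} and \ref{thm:noncomm}]\label{B}
Let $\ell=n-1$.
\begin{enumerate}
\item For $G=\SU(n,1)$ and every $\sigma$, the operator $\Kh_{\sigma,\lambda}(\mu)$ acts on the $M_\mu$-type $\sigma+\sum k_j\varepsilon_j$ of $\F_\mu\otimes V_\sigma$ by
$$ 2(2\pi)^\ell(-i)^{2b_\ell+\ell-1}\,|\mu|^{-\lambda}\,\Gamma(\lambda)\sin\pi\big(b_\ell+\tfrac\lambda2\big)\prod_{j=1}^\ell\frac{(b_j+1-\frac\lambda2)_{k_j}}{(b_j+\frac\lambda2)_{k_j+1}}. $$
The $\varepsilon_j$ are the weights of the linear polynomials in $\F_\mu$, and $b_j=\frac12\langle\sigma+\rho_M,\varepsilon_j\rangle$.
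\item For $G=\Sp(n,1)$ and $\sigma$ trivial on the factor $\Sp(1)$ of $M$, there is a similar product formula.
\item For $G=\Sp(n,1)$ and $\sigma=\C^2\otimes\sigma'$ with $\sigma'\in\widehat{\Sp(\ell)}$ non-trivial, the operators $\Kh_{\sigma,\lambda}(\mu)$, $\lambda\in\C$, do not commute with each other.
\end{enumerate}
\end{thmalph}

So the diagonal form of the main theorem of \cite{ABF} holds for the unitary groups, but fails in rank one in general. A uniform statement has to be operator-valued, as Theorem~\ref{A} is.

\subsection*{Irreducible unitary representations}

To a closed subrepresentation $\Y\subseteq I_{\sigma,\lambda}$ we attach the subspace $\Psi_\mu(\Y)\subseteq\F_\mu\otimes V_\sigma$ spanned by the ranges of the Fourier transforms of its elements.

\begin{coralph}[see Theorem~\ref{thm:hilbert}]
Every non-trivial irreducible unitary representation of $G$ is realized, for suitable $\Y\subseteq I_{\sigma,\lambda}$, on the $L^2$-space of operator-valued functions $\Phi(\mu):\F_\mu\to\Psi_\mu(\Y)$ with the norm
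$$ \|\Phi\|^2=\int_{\fz\setminus\{0\}}\tr\big(\Phi(\mu)^*Q(\mu)\Phi(\mu)\big)\,|\mu|^{p/2}\,d\mu. $$
Up to a constant, $Q=\Kh_{\sigma,\lambda}$ for non-tempered representations, $Q=\partial_\lambda\Kh_{\sigma,\lambda}$ for the discrete series, and $Q=1$ otherwise.
\end{coralph}

For the discrete series of $\Sp(n,1)$ and $F_{4(-20)}$ we determine $\Psi_\mu(\Y)$ as an $M_\mu$-module, but we have no closed formula for its position inside $\ker\Kh_{\sigma,\lambda}(\mu)$. In all other cases the subspace is determined as well (see Remark~\ref{rem:psi}).

\subsection*{Applications to branching laws}

The centralizer in $K$ of $\mu+\theta\mu$ is the product of $M_\mu$ and a circle. Hence the $K$-types can be labeled $U_{\tau,\nu}$, with $\tau\in\widehat M_\mu$ and $\nu\in\mathbb Z$.

\begin{coralph}[see Corollary~\ref{cor:branching}]
For every non-trivial irreducible unitary representation $\pi$ of $G$,
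$$ \pi|_{\Pb}\simeq\bigoplus_\mu\bigoplus_{\tau\in\widehat M_\mu}\Big(\lim_{\nu\to\infty}[\pi|_K:U_{\tau,\nu}]\Big)\cdot\Ind_{M_\mu\Nb}^{\Pb}(\tau\otimes\overline{\F}_\mu). $$
Here $\mu$ represents the one or two $MA$-orbits in $\fz\setminus\{0\}$, and $\nu$ has the parity prescribed by $\tau$.
\end{coralph}

For $\Spin(n+1,1)$ this branching law is due to Liu, Oshima and Yu \cite{LOY}, who also relate it to $K$-types; another proof is in \cite{ABF}. In Section~\ref{sec:gamma} we also compute the scalar function left open in \cite{ABF}.

\subsection*{Idea of the proof}

The kernel $K_{\sigma,\lambda}$ is a scalar kernel times a corner of the matrix $E(\nb)$. We therefore evaluate the scalar formula, which is a function of the sub-Laplacian and the center, in the non-unitary representation $\varpi_\mu\otimes E$. Tensoring intertwining operators with finite-dimensional representations goes back to Vogan and Wallach \cite{VW}.

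Our second tool is a version of the contraction of $K$ to $\Nb M$ of Dooley and Ricci \cite{DR}. We multiply highest weight vectors by high powers of one function and dilate. Dilations preserve subrepresentations, so this carries multiplicities and eigenvalues from the compact picture to the Fourier transform. The eigenvalues in the compact picture come from the method of \cite{BOO}.

\section{The unitary dual of rank one groups}

We fix notation and describe the invariant inner products in terms of intertwining operators. General references are \cite{CDKR} for the structure theory and \cite{Kna,KS} for the representation theory.

\subsection{Groups and decompositions}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition with involution $\theta$. Choose $H\in\fp$ such that the largest eigenvalue of $\ad H$ is $2$, and write $\fg=\bigoplus_{j=-2}^2\fg_j$ for the eigenspace decomposition. We put $a_t=\exp tH$, $\fn=\fg_1\oplus\fg_2$, $\fv=\fg_{-1}$ and $\fz=\fg_{-2}$. For the four families in the order above,
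$$ (p,q)=(0,n),\quad(2n-2,1),\quad(4n-4,3),\quad(8,7). $$
The group $M=Z_K(H)$ is connected. It is transitive on the spheres in $\fz$ if $q>1$.

Let $B$ be the invariant form with $B(H,H)=1$, and put $\langle X,Y\rangle=-2B(X,\theta Y)$. For $Z\in\fz$ the map $J_ZX=[Z,\theta X]$ on $\fv$ satisfies $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ and $J_Z^2=-|Z|^2$. Moreover $[Z,\theta Z]=|Z|^2H$. We write $(x,z)=\exp(x+z)\in\Nb$, use the Haar measure $dx\,dz$, and set
$$ \delta_r(x,z)=(rx,r^2z),\qquad |(x,z)|=\big(\tfrac1{16}|x|^4+|z|^2\big)^{1/4}. $$
Let $w\in K$ represent the non-trivial Weyl group element. For $\nb\neq1$ there is $m(\nb)\in M$ with
\begin{equation}\label{eq:bruhat}
w^{-1}\nb\in\Nb\,m(\nb)\,a_t\,N,\qquad e^t=|\nb|^2.
\end{equation}

\subsection{The principal series and intertwining operators}

Let $I_{\sigma,\lambda}$ be the space of smooth $f:G\to V_\sigma$ with $f(gma_tn)=e^{-(\lambda+\rho)t}\sigma(m)^{-1}f(g)$, and let $\pi_{\sigma,\lambda}$ be the left regular action on it. We identify $f$ with its restriction to $\Nb$ or to $K$. The pairing $\langle f,g\rangle=\int_{\Nb}\langle f(\nb),g(\nb)\rangle\,d\nb$ of $I_{\sigma,\lambda}$ with $I_{\sigma,-\overline\lambda}$ is invariant, and it is a multiple of the inner product of $L^2(K)$.

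The operator $A_{\sigma,\lambda}f(g)=\int_{\Nb}f(gw\nb)\,d\nb$ maps $I_{\sigma,\lambda}$ to $I_{\sigma^w,-\lambda}$, where $\sigma^w(m)=\sigma(w^{-1}mw)$. It converges for $\Re\lambda>0$ and extends meromorphically. For $\Re\lambda>0$ one has \cite[Chapter VII]{Kna}
$$ A_{\sigma,\lambda}f(\nb)=\int_{\Nb}K_{\sigma,\lambda}(\ub)f(\nb\,\ub)\,d\ub,\qquad K_{\sigma,\lambda}(\ub)=|\ub|^{2(\lambda-\rho)}\sigma(m(\ub)). $$
Unless $G=\Spin(n+1,1)$ with $n$ even, $w$ can be chosen to centralize $M$. Whenever $\sigma^w\simeq\sigma$ we fix an isomorphism and regard $A_{\sigma,\lambda}$ as a map to $I_{\sigma,-\lambda}$.

\begin{lemma}\label{lem:corner}
For each $\sigma\in\widehat M$ there is an irreducible finite-dimensional representation $E=E_d\oplus\dots\oplus E_{-d}$ of $G$, graded by the eigenvalues of $H$, with $E_d\simeq V_\sigma$. For any such $E$,
$$ |\nb|^{2d}\sigma(m(\nb))=E(w)^{-1}\pr_{-d}E(\nb)|_{E_d}. $$
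\end{lemma}

\begin{proof}
Extend the highest weight of $\sigma$ to a character of a maximal torus of the simply connected group $G_\C$. Adding a large multiple of the sum of the roots in $\fn$ makes it dominant and does not change its restriction to $\fm$. This gives $E$. By \eqref{eq:bruhat}, $\pr_dE(w^{-1}\nb)$ acts on $E_d$ as $|\nb|^{2d}\sigma(m(\nb))$. Finally $\pr_dE(w)^{-1}=E(w)^{-1}\pr_{-d}$.
\end{proof}

\subsection{The unitary dual}

\begin{proposition}\label{prop:dual}
Every irreducible unitary representation $\pi$ of $G$ is the Hilbert space completion of a closed subrepresentation $\Y\subseteq I_{\sigma,\lambda}$ with respect to a constant multiple of one of the following forms:
\begin{enumerate}[(i)]
\item $\langle f,g\rangle$, where $\lambda\in i\R$ and $\Y$ is irreducible;
\item $\langle A_{\sigma,\lambda}f,g\rangle$, where $\lambda>0$, $\sigma^w\simeq\sigma$ and $\Y=I_{\sigma,\lambda}$;
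\item $\partial_\lambda\langle A_{\sigma,\lambda}f_\lambda,g_\lambda\rangle$, where $\lambda>0$, $\sigma^w\simeq\sigma$ and $\Y\subseteq\ker A_{\sigma,\lambda}$ is irreducible.
\end{enumerate}
In (iii), $f_\lambda$ and $g_\lambda$ are any smooth families through $f$ and $g$. Case (ii) covers the non-tempered representations and case (iii) the discrete series.
\end{proposition}

\begin{proof}
By the Langlands classification, a unitary $\pi$ that is not in the discrete series is of type (i) or (ii), see \cite[Chapters VIII, XIV, XVI]{Kna}. So let $\pi$ be in the discrete series. We may then assume that $w$ centralizes $M$.

We recall the following from \cite{CM}. The $K$-finite matrix coefficients of $\pi$ have convergent expansions along $a_t$, $t\to\infty$, in terms $t^je^{-(\lambda+\rho)t}$, and $\Re\lambda>0$ by square integrability. The coefficients of a leading exponent factor through $\pi/\fn\pi$ and embed $\pi$ into some $I_{\sigma,\lambda}$. Since the infinitesimal character is real, so are the exponents. Let $\lambda_0>0$ be the smallest one, and let $\Y\subseteq I_{\sigma,\lambda_0}$ be a copy of the smooth vectors of $\pi$. The Casimir element acts on each $M$-type of $\pi/\fn\pi$ by a quadratic polynomial in $H$, whose roots are simple for $\lambda\neq0$. Hence no power of $t$ occurs in the leading term.

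The image of $A_{\sigma,\lambda_0}$ is irreducible and non-tempered. So every copy of $\pi$ in $I_{\sigma,\lambda_0}$ lies in the kernel and is orthogonal to the image. It follows that on the sum of these copies the form in (iii) does not depend on the families, and is therefore invariant. We show that it is non-zero there.

For a $K$-type $U$ and $\varphi\in\Hom_M(U,V_\sigma)$, consider the Poisson transform
$$ P_\lambda f(g)=\int_KU(k)\varphi^*f(gk)\,dk. $$
Choose $U$, $\varphi$ and a $K$-finite $f\in\Y$ such that $u=P_{\lambda_0}f\neq0$. Keep $f|_K$ fixed as $\lambda$ varies, and let a dot denote $\partial_\lambda$ at $\lambda_0$. By Langlands' lemma \cite[Chapter VII]{Kna} there is $C>0$ with
$$ e^{(\rho-\lambda)t}P_\lambda f(ka_t)\to C\,U(w)\varphi^*A_{\sigma,\lambda}f(k)\qquad(t\to\infty), $$
uniformly in $k$ and locally uniformly in $\Re\lambda>0$. The same statement for $d\pi_{\sigma,\lambda}(\Ad(k)H)f$ shows that this asymptotic relation may be differentiated in $t$. By Cauchy's formula it may be differentiated in $\lambda$. Hence
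$$ \dot u(ka_t)=e^{(\lambda_0-\rho)t}\big(C\,U(w)\varphi^*\dot Af(k)+o(1)\big),\qquad u(ka_t)=e^{-(\lambda_0+\rho)t}\big(\beta_f(k)+o(1)\big), $$
and both relations may be differentiated in $t$. Here $f\mapsto\beta_f$ intertwines $\pi$ with the principal series induced from $U|_M\otimes e^{\lambda_0}$.

The section $P_\lambda f$ of $G\times_KU$ is an eigenfunction of the connection Laplacian $\Delta$, with eigenvalue $\lambda^2+c$ for a constant $c$. Thus $(\Delta-\lambda_0^2-c)\dot u=2\lambda_0u$. We apply Green's formula to $\dot u$ and $u$ on the ball of radius $t$ in $G/K$. Its boundary has volume asymptotic to a multiple of $e^{2\rho t}$, so $t\to\infty$ gives
$$ 0\neq\|u\|_{L^2}^2=C'\int_K\big\langle\dot Af(k),\varphi U(w)^{-1}\beta_f(k)\big\rangle\,dk. $$
The map $f\mapsto\varphi U(w)^{-1}\beta_f$ is an embedding of $\pi$ into $I_{\sigma,\lambda_0}$. So the form in (iii) pairs two copies of $\pi$ non-trivially. By polarization it is non-zero on some copy, and there it is a multiple of the inner product by Schur's lemma.
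\end{proof}

\section{The non-compact picture and its Fourier transform}

We now describe subrepresentations and $K$-types by means of the Fourier transform on $\Nb$.

\subsection{Fock spaces}

Let $\mu\in\fz\setminus\{0\}$. The space $\F_\mu$ consists of the functions $\xi$ on $\fv$ which are holomorphic for $J_\mu/|\mu|$ and satisfy
$$ \|\xi\|^2=\Big(\frac{|\mu|}{2\pi}\Big)^{p/2}\int_\fv|\xi(x)|^2e^{-|\mu||x|^2/2}\,dx<\infty. $$
For $p=0$ we have $\F_\mu=\C$. Right translation of the functions
$$ e_\xi(x,z)=e^{i\langle\mu,z\rangle-|\mu||x|^2/4}\,\xi(x) $$
defines the irreducible unitary representation $\varpi_\mu$, and $e_\xi(\nb)=\langle\varpi_\mu(\nb)\xi,1\rangle$. We use the notation $e_\xi$ also for $\xi\in\F_\mu\otimes V_\sigma$.

Let $\F_\mu^0=\bigoplus_k\F_{\mu,k}$ be the space of polynomials, graded by degree. The operator $-\sum_id\varpi_\mu(X_i)^2$ acts on $\F_{\mu,k}$ by $(2k+\frac p2)|\mu|$. For $p>0$ the $\F_{\mu,k}$ are irreducible and pairwise inequivalent under $M_\mu$. Hence each isotypic component $(\F_\mu\otimes V_\sigma)_\tau$, $\tau\in\widehat M_\mu$, is finite-dimensional and consists of polynomials.

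An element $g=ma_t\in MA$ sends $\mu$ to $g\mu=e^{2t}\Ad(m)\mu$. It acts unitarily from $\F_\mu\otimes V_\sigma$ to $\F_{g\mu}\otimes V_\sigma$ by $\xi\mapsto\sigma(m)\,\xi\circ\Ad(g)^{-1}$.

\subsection{The F-picture}

Let $f^\mu(x)=\int_\fz f(x,z)e^{-i\langle\mu,z\rangle}dz$. We denote by $\cS_0$ the space of Schwartz functions $f$ on $\Nb$ such that $f^\mu=0$ for $\mu$ outside a compact subset of $\fz\setminus\{0\}$. For $f\in\cS_0\otimes V_\sigma\subseteq I_{\sigma,\lambda}$ we put
$$ \widehat f(\mu)=\int_{\Nb}\varpi_\mu(\nb)^{-1}\otimes f(\nb)\,d\nb\;:\;\F_\mu\to\F_\mu\otimes V_\sigma. $$
Left translation by $\nb$ multiplies $\widehat f(\mu)$ on the right by $\varpi_\mu(\nb)^{-1}$. The left-invariant vector field $R(X)$ multiplies it on the left by $d\varpi_\mu(X)$. With $dm(\mu)=(2\pi)^{-p/2-q}|\mu|^{p/2}d\mu$ we have
\begin{equation}\label{eq:planch}
\langle f,g\rangle=\int\tr\big(\widehat g(\mu)^*\widehat f(\mu)\big)\,dm(\mu),\qquad\langle e_\xi,g\rangle=\langle\xi,\widehat g(\mu)1\rangle.
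\end{equation}

Let $\cD\subseteq\cS_0$ be the dense subspace of functions with $f^\mu(x)=e^{-|\mu||x|^2/4}P(\mu,x)$, where $P\in C_c^\infty(\fz\setminus\{0\})\otimes\C[\fv]$. These are the $f$ for which $\widehat f(\mu)$ is a finite matrix, of bounded size, with respect to the grading of $\F_\mu$. The space $\cD$ is stable under multiplication by polynomials and under all $R(X)$.

Fix $\mu_0$, polynomials $\xi\in\F_{\mu_0}^0\otimes V_\sigma$ and $\eta\in\F_{\mu_0}^0$, and a smooth local section $\mu\mapsto g_\mu\in MA$ with $g_\mu\mu_0=\mu$. For each test function $\chi$ supported near $\mu_0$ there is $f\in\cD\otimes V_\sigma$ with
$$ \widehat f(\mu)=\chi(\mu)\,\langle\,\cdot\,,g_\mu\eta\rangle\,g_\mu\xi. $$
We call $f$ an \emph{elementary function} attached to $\xi$.

\begin{lemma}\label{lem:smoothing}
Let $\phi$ be a function on $\fz$ whose Fourier transform lies in $C_c^\infty(\fz\setminus\{0\})$. Then $\pi_{\sigma,\lambda}(\phi)$ maps $I_{\sigma,\lambda}$ continuously to $\cS_0\otimes V_\sigma$. Every element of $\cS_0\otimes V_\sigma$ is fixed by such an operator. In particular, continuous intertwining operators preserve $\cS_0\otimes V_\sigma$.
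\end{lemma}

\begin{proof}
By \eqref{eq:bruhat} and the smoothness of $f$ near $w$, the functions $r^{2(\lambda+\rho)}f\circ\delta_r$, $r\geq1$, are bounded in $C^\infty(\Nb\setminus\{1\})$. So $\partial_x^\alpha\partial_z^\beta f=O(|\nb|^{-2\Re(\lambda+\rho)-|\alpha|-2|\beta|})$ at infinity. For each $j$ we can write $\phi=\Delta_z^j\phi_j$ with a Schwartz function $\phi_j$. Then $\pi_{\sigma,\lambda}(\phi)f=\phi_j*\Delta_z^jf$, which is therefore a Schwartz function. The remaining claims are immediate.
\end{proof}

For a closed subrepresentation $\Y\subseteq I_{\sigma,\lambda}$, let $\Y^\perp\subseteq I_{\sigma,-\overline\lambda}$ be its annihilator and put $\Y_0=\Y\cap(\cS_0\otimes V_\sigma)$. Let $\Psi_\mu(\Y)\subseteq\F_\mu\otimes V_\sigma$ be the closed span of the ranges of the $\widehat f(\mu)$, $f\in\Y_0$. Then $g\Psi_\mu(\Y)=\Psi_{g\mu}(\Y)$ for $g\in MA$.

\begin{lemma}\label{lem:subreps}
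We have $\Psi_\mu(\Y^\perp)=\Psi_\mu(\Y)^\perp$. A function $f\in\cS_0\otimes V_\sigma$ lies in $\Y$ if and only if the range of $\widehat f(\mu)$ lies in $\Psi_\mu(\Y)$ for all $\mu$.
\end{lemma}

\begin{proof}
Let $f\in\Y_0$ and $g\in(\Y^\perp)_0$. Then \eqref{eq:planch}, applied to all left convolutions of $f$ with Schwartz functions, gives $\widehat g(\mu)^*\widehat f(\mu)=0$. So the two subspaces are orthogonal.

Conversely, suppose that $g\in\cS_0\otimes V_\sigma$ and that the range of $\widehat g(\mu)$ is orthogonal to $\Psi_\mu(\Y)$ for all $\mu$. Then $g\perp\Y_0$, and Lemma~\ref{lem:smoothing} gives $g\in\Y^\perp$. This applies to the elementary functions attached to $M_\mu$-finite vectors in $\Psi_\mu(\Y)^\perp$, which proves the first claim. The second follows by exchanging $\Y$ and $\Y^\perp$.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-types in the F-picture}\label{sec:contraction}

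Let $|\mu|=1$, $\kappa=\mu+\theta\mu\in\fk$ and $h=i\kappa$. The elements $H,-\theta\mu,\mu$ form an $\mathfrak{sl}_2$-triple, in which $h$ is conjugate to $H$. Write $\fk_j$ and $\fp_j$ for the eigenspaces of $\ad h$ in $\fk_\C$ and $\fp_\C$. Put $\fs_j=\{X+\theta X:X\in\fg_{-j}\}$, so that $\fk=\fm\oplus\fs_1\oplus\fs_2$.

We have $[\kappa,X+\theta X]=J_\mu X+\theta J_\mu X$ for $X\in\fv$. Moreover $\ad\kappa$ interchanges $\fm\ominus\fm_\mu$ and $\fs_2\ominus\R\kappa$ bijectively. Therefore $\fk_0=(\fm_\mu+\R\kappa)_\C$ and
$$ \fk_1=\{X+\theta X:X\in\fv_\C,\ J_\mu X=-iX\},\qquad\fk_2=\{Z+T_Z+\theta Z:Z\in\fz_\C,\ Z\perp\mu\}, $$
with certain $T_Z\in\fm_\C$.

We call a $K$-finite vector \emph{top} if it is annihilated by $\fk_1+\fk_2$. The top vectors of a $K$-type form an irreducible module for $L=Z_K(\kappa)=M_\mu\exp\R\kappa$, and this module determines the $K$-type. We write $U_{\tau,\nu}$ for the $K$-type on whose top vectors $M_\mu$ acts by $\tau$ and $h$ by $\nu$. Since $M_\mu\cap\exp\R\kappa=\exp\pi\mathbb Z\kappa$, it exists for all large $\nu\in\mathbb Z$ with $(-1)^\nu=\tau(\exp\pi\kappa)$. From now on $\nu$ has this parity. Let $\T_\nu(\tau)$ be the space of top vectors of type $U_{\tau,\nu}$ in $I_{\sigma,\lambda}$. As a space of functions on $K$ it does not depend on $\lambda$.

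For $X\in\fp_\C$ let $\omega_X(k)=B(X,\Ad(k)H)$, a function on $K/M=G/P$. The element $X_0=H+i(\mu-\theta\mu)$ spans $\fp_2$. So $\psi=\omega_{X_0}$ is an $M_\mu$-fixed top vector with $\nu=2$, and it satisfies $|\psi|\leq1=\psi(1)$.

We expand functions on $\Nb$ into Taylor series, giving $x$ weight $1$ and $z$ weight $2$. The \emph{leading term} is the non-zero term of lowest weight.

\begin{lemma}\label{lem:top}
For large $\nu$, taking leading terms identifies the graded space associated to $\T_\nu(\tau)$ with $(\F_\mu\otimes V_\sigma)_\tau$. For all $\nu$ this map is injective. Moreover,
\begin{equation}\label{eq:psi}
\psi(x,z)=1+2i\langle\mu,z\rangle-\tfrac12|x|^2+\text{terms of higher weight}.
\end{equation}
\end{lemma}

\begin{proof}
An element of $\fg_j$ acts by a differential operator which raises the weight by $j$. Let $f\in\T_\nu(\tau)$ have leading term $\xi$, and consider the terms of lowest weight in the equations $hf=\nu f$, $\fk_2f=0$ and $\fk_1f=0$. The first two show that $\xi$ is independent of $z$, and the third that $\xi$ is holomorphic. As $f$ is real analytic, we obtain an $M_\mu$-equivariant injection.

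For $\psi$, the same equations determine the terms of weight $1$ and $2$ up to $M_\mu$-invariant holomorphic polynomials of these degrees. There are none, and \eqref{eq:psi} follows.

Multiplication by $\psi$ embeds $\T_\nu(\tau)$ into $\T_{\nu+2}(\tau)$ and preserves leading terms. So the spaces of leading terms increase with $\nu$ and stabilize. Let $\Psi'(\sigma)\subseteq\F_\mu^0\otimes V_\sigma$ be the sum over $\tau$ of the stable spaces. We have to show that equality holds.

First let $\sigma$ be trivial. Products of top vectors are top, so $\Psi'(1)$ is an algebra, and it suffices to see that it contains $\F_{\mu,1}$. For $\SU(n,1)$ we have $\fp_0=0=\fk_2$, so the $\omega_X$ with $X\in\fp_{-1}\simeq\F_{\mu,1}$ are top. For $\Sp(n,1)$ and $F_{4(-20)}$ take the $K$-types $\Lambda^2_0\C^{2n}$ of $\Sp(n)$ and $\C^9$ of $\Spin(9)$, respectively. They have an $M$-fixed vector, and their top vectors form a space of dimension $p/2$. Only $\F_{\mu,1}$ has this dimension among the $\F_{\mu,k}$. Hence $\Psi'(1)=\F_\mu^0$.

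Now let $E$ be as in Lemma~\ref{lem:corner}, and note that $\Ind_M^KE\simeq C^\infty(K/M)\otimes E$. For large $\nu$, the Brauer--Klimyk formula shows that $U_{\tau,\nu}\otimes E^*$ is the sum of the $U_{\tau',\nu'}$ over the $L$-constituents $(\tau',\nu')$ of $(\tau,\nu)\otimes E^*$. So the sum of the $\Psi'(\sigma')$, over all constituents $\sigma'$ of $E|_M$, is isomorphic to $\F_\mu^0\otimes E$ as an $M_\mu$-module. All multiplicities are finite, so each inclusion $\Psi'(\sigma')\subseteq\F_\mu^0\otimes V_{\sigma'}$ is an equality.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $|\mu|=1$ and $\tau\in\widehat M_\mu$.
\begin{enumerate}
\item For every closed subrepresentation $\Y\subseteq I_{\sigma,\lambda}$ and all large $\nu$,
$$ [\Psi_\mu(\Y):\tau]=[\Y|_K:U_{\tau,\nu}]. $$
\item Let $T:I_{\sigma,\lambda}\to I_{\sigma,-\lambda}$ be a continuous intertwining operator which acts on each $U_{\tau,\nu}$-isotypic component by a scalar $a(\tau,\nu)$. Suppose that $\widehat{Tf}=\widehat T\widehat f$ on $\cS_0\otimes V_\sigma$, for operators $\widehat T(\mu)$ commuting with $M_\mu$. Then $\widehat T(\mu)$ acts on $(\F_\mu\otimes V_\sigma)_\tau$ by $\lim_{\nu\to\infty}\nu^\lambda a(\tau,\nu)$.
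\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large $\nu_0$. Choose a linear bijection $\xi\mapsto f_\xi$ from $(\F_\mu\otimes V_\sigma)_\tau$ onto $\T_{\nu_0}(\tau)$ such that each homogeneous $\xi$ is the leading term of $f_\xi$. For $\xi$ of degree $k$ put
$$ \Lambda_j^\lambda\xi=\epsilon^{-k}(\psi^jf_\xi)\circ\delta_\epsilon\in I_{\sigma,\lambda},\qquad\epsilon=(2j)^{-1/2}, $$
and extend linearly. By \eqref{eq:psi}, $\Lambda_j^\lambda\xi\to e_\xi$ pointwise on $\Nb$. Since $|\psi|\leq1$ and $|f_\xi(\nb)|\leq C|\nb|^k(1+|\nb|)^R$, there is a polynomial bound that is uniform in $j$. By \eqref{eq:planch},
\begin{equation}\label{eq:limit}
\langle\Lambda_j^\lambda\xi,g\rangle\to\langle\xi,\widehat g(\mu)1\rangle\qquad(g\in\cS_0\otimes V_\sigma).
\end{equation}

(1) Composition with $\delta_\epsilon$ is a multiple of the action of an element of $A$, so it preserves $\Y$. Hence $S_j=(\Lambda_j^\lambda)^{-1}(\Y)$ has the same dimension as $\Y\cap\T_{\nu_0+2j}(\tau)$. Let $S$ be a limit point of the $S_j$ in a Grassmannian. By \eqref{eq:limit}, $S$ is orthogonal to $\widehat g(\mu)1$ for all $g\in(\Y^\perp)_0$. Translating $g$ by $\Nb$, we see that $S$ is orthogonal to $\Psi_\mu(\Y^\perp)$. So $S\subseteq\Psi_\mu(\Y)$ by Lemma~\ref{lem:subreps}. This gives
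$$ [\Y|_K:U_{\tau,\nu}]\leq[\Psi_\mu(\Y):\tau]\qquad\text{for large }\nu, $$
and likewise for $\Y^\perp$. When we add the two inequalities, both sides become $[\F_\mu\otimes V_\sigma:\tau]$, by Lemmas~\ref{lem:subreps} and \ref{lem:top}. So both are equalities.

(2) The $A$-equivariance of $T$ gives $T\Lambda_j^\lambda\xi=(2j)^\lambda a(\tau,\nu_0+2j)\Lambda_j^{-\lambda}\xi$. The adjoint $T^*$ is an intertwining operator. It preserves $\cS_0\otimes V_\sigma$ by Lemma~\ref{lem:smoothing}, and acts there by $\widehat T(\mu)^*$. Pair the identity with $g\in\cS_0\otimes V_\sigma$ and apply \eqref{eq:limit} to both sides.
\end{proof}

\section{Intertwining operators and explicit Hilbert spaces}

In this section we compute $A_{\sigma,\lambda}$ in the F-picture, decide in several cases whether it can be diagonalized, and deduce the models for the unitary representations.

\subsection{The F-picture of intertwining operators}

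Let $c(s)$ be as in Theorem~\ref{A}, and put
$$ g_s(y)=\frac{\Gamma(y+\frac{1-s}2)}{\Gamma(y+\frac{1+s}2)}. $$
We use the following result for the trivial representation of $M$, see \cite{Cow,CH,ACD}. Convolution with $|\nb|^{2(s-\rho)}$ multiplies $\widehat f(\mu)$ on the left by the operator which acts on $\F_{\mu,k}$ as
\begin{equation}\label{eq:scalar}
c(s)\,|\mu|^{-s}g_s(k+\tfrac p4).
\end{equation}
For $p=0$ this is the Fourier transform of the Riesz kernel.

Let $E$ be as in Lemma~\ref{lem:corner}, and define $\varpi$, $\cZ$ and $\cN$ on $\F_\mu^0\otimes E$ as in the introduction. The operator $\cZ^2=\sum_j(\mu_j-i\,dE(Z_j))^2$ differs from $|\mu|^2$ by a nilpotent operator, so its complex powers are finite binomial series. They commute with $\varpi(\fv)$.

\begin{theorem}\label{thm:closed}
The operator $\cN$ is diagonalizable, with eigenvalues in $\frac p4+\mathbb N_0$. For $f\in\cS_0\otimes V_\sigma$ we have $\widehat{A_{\sigma,\lambda}f}(\mu)=\Kh_{\sigma,\lambda}(\mu)\widehat f(\mu)$, where
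$$ \Kh_{\sigma,\lambda}(\mu)=c(s)\,E(w)^{-1}\pr_{-d}\,\cZ^{-s}g_s(\cN)\big|_{\F_\mu^0\otimes E_d},\qquad s=\lambda-d, $$
as meromorphic functions of $\lambda$. This operator changes the degree in $\F_\mu^0$ by at most $2d$. On $\F_{\mu,k}\otimes E_d$,
\begin{equation}\label{eq:lagrange}
g_s(\cN)=\sum_{j}g_s(j+\tfrac p4)\prod_{j'\neq j}\frac{\cN-j'-\frac p4}{j-j'},
\end{equation}
where $j$ and $j'$ run through $\mathbb N_0\cap[k-2d,k+2d]$.
\end{theorem}

\begin{proof}
Let $\cZ_0$ be the operator on $\cD$ that multiplies $f^\mu$ by $|\mu|$, and put $\cN_0=-\frac12\cZ_0^{-1}\sum_iR(X_i)^2$. Every element of $\cD$ is a finite sum of eigenfunctions of $\cN_0$ in $\cD$, with eigenvalues in $\frac p4+\mathbb N_0$. By \eqref{eq:scalar},
$$ A_{1,s}=c(s)\cZ_0^{-s}g_s(\cN_0)\qquad\text{on }\cD. $$

Let $\cE$ be multiplication by the polynomial function $\nb\mapsto E(\nb)$. It is an automorphism of $\cD\otimes E$, and $\cE^{-1}R(X)\cE=R(X)+dE(X)$. In the F-picture this operator is left multiplication by $\varpi(X)$.

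Next we write $E(x,z)=E(\exp x)E(\exp z)$. The first factor commutes with $\cZ_0$. Conjugation by the second turns a multiplier $\phi(\mu)$ into the finite Taylor series of $\phi$ evaluated at $(\mu_j-i\,dE(Z_j))_j$. So in the F-picture $\cE^{-1}\cZ_0^{-s}\cE$ becomes $\cZ^{-s}$, and $\cE^{-1}\cN_0\cE$ becomes $\cN$. The map $f\mapsto\widehat f(\mu)1$ sends $\cD\otimes E$ onto $\F_\mu^0\otimes E$. Hence $\cN$ is diagonalizable as claimed, and $\cE^{-1}A_{1,s}\cE$ becomes $c(s)\cZ^{-s}g_s(\cN)$.

Now let $f\in\cD\otimes E_d$ and $\Re s>0$. Lemma~\ref{lem:corner} and the identity $E(\ub)=E(\nb)^{-1}E(\nb\,\ub)$ give
\begin{align*}
A_{\sigma,\lambda}f(\nb)&=E(w)^{-1}\pr_{-d}\int_{\Nb}|\ub|^{2(s-\rho)}E(\ub)f(\nb\,\ub)\,d\ub\\
&=E(w)^{-1}\pr_{-d}\big(\cE^{-1}A_{1,s}\cE f\big)(\nb).
\end{align*}
This proves the formula on $\cD\otimes V_\sigma$, and it extends meromorphically in $\lambda$.

The operator $\cN$ is triangular with respect to the grading of $E$, and its diagonal part is $k+\frac p4$ on $\F_{\mu,k}\otimes E$. Its component that lowers the $H$-weight by $r$ changes the degree by at most $r$. So $\F_{\mu,k}\otimes E_d$ lies in the $\cN$-invariant space
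$$ \bigoplus_{r=0}^{2d}\ \bigoplus_{|j-k|\leq r}\F_{\mu,j}\otimes E_{d-r}. $$
This gives the bound on the degree, and \eqref{eq:lagrange} is Lagrange interpolation. Finally, the bound on the degree and Lemma~\ref{lem:smoothing} show that each matrix entry of either side of the formula is continuous in $f$. So the formula extends from $\cD$ to $\cS_0$.
\end{proof}

If $\sigma^w\simeq\sigma$, the $MA$-equivariance of $A_{\sigma,\lambda}$ gives
\begin{equation}\label{eq:equiv}
\Kh_{\sigma,\lambda}(g\mu)=e^{-2\lambda t}\,g\,\Kh_{\sigma,\lambda}(\mu)\,g^{-1}\qquad(g=ma_t).
\end{equation}
In particular $\Kh_{\sigma,\lambda}(\mu)$ preserves the finite-dimensional spaces $(\F_\mu\otimes V_\sigma)_\tau$.

\subsection{Eigenvalues of intertwining operators}

Let $G=\SU(n,1)$ or $\Sp(n,1)$, and put $\ell=n-1$. We realize $G$ on $\mathbb K\oplus\mathbb K^\ell\oplus\mathbb K$, where $\mathbb K=\C$ or $\mathbb H$, with the Hermitian form $\overline v_0v_2+v_1^*v_1+\overline v_2v_0$. Then $H=\operatorname{diag}(1,0,-1)$, the elements of $M$ are $(u,g)=\operatorname{diag}(u,g,u)$, and
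\begin{equation}\label{eq:matrix}
\nb=\begin{pmatrix}1&0&0\\y&1&0\\-\zeta&-y^*&1\end{pmatrix},\qquad\Re\zeta=\tfrac12|y|^2=\tfrac14|x|^2,\quad|\operatorname{Im}\zeta|=|z|.
\end{equation}
For $\Sp(n,1)$ let $w$ exchange the first and last coordinates. For $\SU(n,1)$ we use $w=w_\mu=\exp\frac\pi2\kappa$, with $\kappa$ formed from $\mu/|\mu|$. Replacing $w_\mu$ by $w_{-\mu}$ multiplies $A_{\sigma,\lambda}$ by $\sigma(w_\mu^2)=\pm1$. These elements centralize $M$.

For $\SU(n,1)$ we have $M_\mu=M$. Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the weights of $\F_{\mu,1}$, and take the $\varepsilon_i-\varepsilon_j$ with $i<j$ as positive roots. The form $B$ gives $\langle\varepsilon_i,\varepsilon_j\rangle=1+2\delta_{ij}$. We identify $\sigma$ with its highest weight and put $b_j=\frac12\langle\sigma+\rho_M,\varepsilon_j\rangle$. By Pieri's rule, $\F_\mu\otimes V_\sigma$ is the multiplicity-free sum of the
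$$ \tau=\sigma+\sum_jk_j\varepsilon_j,\qquad k_1\geq0,\quad0\leq k_j<b_{j-1}-b_j\quad(j\geq2). $$

\begin{theorem}\label{thm:eigen}
\begin{enumerate}
\item For $G=\SU(n,1)$, the operator $\Kh_{\sigma,\lambda}(\mu)$ acts on the $M$-type $\tau=\sigma+\sum k_j\varepsilon_j$ by $|\mu|^{-\lambda}a_{\sigma,\lambda}(\tau)$, where
$$ a_{\sigma,\lambda}(\tau)=2(2\pi)^\ell(-i)^{2b_\ell+\ell-1}\,\Gamma(\lambda)\sin\pi\big(b_\ell+\tfrac\lambda2\big)\prod_{j=1}^\ell\frac{(b_j+1-\frac\lambda2)_{k_j}}{(b_j+\frac\lambda2)_{k_j+1}}. $$
\item Let $G=\Sp(n,1)$ and let $\sigma$ be trivial on $\Sp(1)$. Up to a meromorphic factor depending only on $\sigma$ and $\lambda$, the operator $\Kh_{\sigma,\lambda}(\mu)$ acts on the $\Sp(\ell)$-isotypic component of highest weight $(\tau_1,\dots,\tau_\ell)$ by
$$ |\mu|^{-\lambda}\prod_{j=1}^\ell\frac{\Gamma(\tau_j+\ell-j+\frac{3-\lambda}2)}{\Gamma(\tau_j+\ell-j+\frac{3+\lambda}2)}. $$
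\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:equiv} we may assume $|\mu|=1$.

\emph{Step 1: the compact picture.} We follow \cite{BOO}; for $\SU(n,1)$ the outcome is classical \cite{Kra}. For a subspace $\fs\subseteq\fk$ let $\Cas_\fs=-\sum R(S)^2$, where $S$ runs through a basis of $\fs$ that is orthonormal for $-B$. Put
$$ \cP=\Cas_{\fs_1}+\tfrac12\Cas_{\fs_2}=\Cas_\fk-\Cas_\fm-\tfrac12\Cas_{\fs_2}. $$
For $X\in\fp$ and a unit vector $S\in\fs_j$ we have $R(S)^2\omega_X=-j^2\omega_X$. The Iwasawa decomposition of $\Ad(k)^{-1}X$ therefore gives
$$ d\pi_{\sigma,\lambda}(X)=(\lambda+\rho)\omega_X-\sum_{j=1,2}\frac1j\sum_{S}(R(S)\omega_X)R(S)=\lambda\omega_X+\tfrac12[\cP,\omega_X]. $$
Suppose that $\cP$ acts by a scalar $\cP(\alpha)$ on each $K$-isotypic component of highest weight $\alpha$. Then scalars $a(\alpha)$ define an intertwining operator $I_{\sigma,\lambda}\to I_{\sigma,-\lambda}$ as soon as
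\begin{equation}\label{eq:recursion}
(D+\lambda)\,a(\alpha')=(D-\lambda)\,a(\alpha),\qquad D=\tfrac12\big(\cP(\alpha')-\cP(\alpha)\big),
\end{equation}
holds whenever $\alpha'-\alpha$ is a weight of $\fp_\C$. For generic $\lambda$ the principal series is irreducible, so this operator is then proportional to $A_{\sigma,\lambda}$.

Let $G=\SU(n,1)$. We write weights as pairs $(\tau,\nu)$, with squared length $|\tau|^2+\nu^2$. The roots in $\fk_1$ are the $(\varepsilon_j,1)$, so $\rho_K=(\rho_M+\frac12\sum\varepsilon_j,\frac\ell2)$. The weights of $\fp_\C$ are $\pm(0,2)$ and $\pm(\varepsilon_j,-1)$. By Lemma~\ref{lem:top}, the $K$-types of $I_{\sigma,\lambda}$ have highest weights $\alpha=(\sigma+\sum k_j\varepsilon_j,\nu)$.

Put $k=\sum k_j$. The weights of a $K$-type are congruent modulo the root lattice, so $h$ acts by $\nu-k$ on its $\sigma$-isotypic part. Hence
$$ \cP(\alpha)=|\alpha+\rho_K|^2-\tfrac12(\nu-k)^2+\mathrm{const}. $$
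This gives $D=\nu+k+\ell+1$ for the step $(0,2)$, and $D=2(b_j+k_j+1)$ for the step $(\varepsilon_j,-1)$. So \eqref{eq:recursion} is solved by
$$ a(\alpha)=\frac{\Gamma(\frac{\nu+k+\ell+1-\lambda}2)}{\Gamma(\frac{\nu+k+\ell+1+\lambda}2)}\prod_{j=1}^\ell\frac{(b_j+1-\frac\lambda2)_{k_j}}{(b_j+1+\frac\lambda2)_{k_j}}. $$
The first factor is asymptotic to $(\nu/2)^{-\lambda}$. By Proposition~\ref{prop:limit}~(2), the remaining product is the ratio of the eigenvalues of $\Kh_{\sigma,\lambda}(\mu)$ on $\tau$ and on $\sigma$.

Let $G=\Sp(n,1)$, so that $K=\Sp(n)\times\Sp(1)$ has highest weights $(\alpha_1,\dots,\alpha_n;\alpha_0)$. The subalgebra generated by $\fs_2$ is $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, and its diagonal lies in $\fm$. This diagonal acts trivially in $\sigma$, so $\frac12\Cas_{\fs_2}$ equals the Casimir operator of the factor $\Sp(1)$ of $K$. Thus
$$ \cP(\alpha)=2\sum_{j=1}^n(\alpha_j+n+1-j)^2+\mathrm{const}. $$
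The weights of $\fp_\C$ are $\pm e_j\pm e_0$, and \eqref{eq:recursion} is solved by
$$ a(\alpha)=\prod_{j=1}^n\frac{\Gamma(\alpha_j+n-j+\frac{3-\lambda}2)}{\Gamma(\alpha_j+n-j+\frac{3+\lambda}2)}. $$
Here $\nu=\alpha_1+\alpha_0$, and the $M_\mu$-type of the top vectors records $\alpha_1-\alpha_0$ and $(\tau_1,\dots,\tau_\ell)=(\alpha_2,\dots,\alpha_n)$. Proposition~\ref{prop:limit}~(2) now gives (2).

\emph{Step 2: the eigenvalue on $1\otimes V_\sigma$ for $\SU(n,1)$.} Complex conjugation exchanges $\mu$ and $-\mu$, so we may take $\mu=-iE_{31}$ in the block notation of \eqref{eq:matrix}. Then $y$ is a holomorphic coordinate, and $\zeta=r+it$ with $r=\frac14|x|^2$ and $t=\langle\mu,z\rangle$. We have $w^{-1}=E_{22}+i(E_{13}+E_{31})$, and Gauss elimination gives
$$ m(\nb)=\big(-i\zeta/|\zeta|,\ 1-yy^*/\zeta\big). $$
Write $\sigma(u,g)=u^C\sigma_0(\overline g)$, where $\sigma_0\in\widehat{\mathrm U(\ell)}$ has highest weight $(s_1,\dots,s_\ell)$ with $s_\ell=0$. Then $b_j=s_j+\frac{C+\ell+1}2-j$.

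Put $\eta_j=\overline\zeta-(|y_1|^2+\dots+|y_j|^2)$, so that $\eta_0=\overline\zeta$ and $\eta_\ell=-\zeta$. The $j$-th principal minor of $\overline g$ is $\eta_j/\overline\zeta$. For a highest weight vector $v$ of norm one we obtain
$$ \langle\sigma(m(\nb))v,v\rangle=(-i\zeta/|\zeta|)^C\,\overline\zeta^{\,-s_1}\prod_{j=1}^{\ell-1}\eta_j^{\,b_j-b_{j+1}-1}. $$
Moreover $\langle\varpi_\mu(\nb)1,1\rangle=e^{-\overline\zeta}$. For $0<\lambda<1$ the eigenvalue is therefore the absolutely convergent integral
$$ \int_{\Nb}|\zeta|^{\lambda-\ell-1}\langle\sigma(m(\nb))v,v\rangle\,e^{-\overline\zeta}\,d\nb. $$

Integration over the arguments of the $y_j$ turns $dx$ into $2(2\pi)^\ell\,dr\,d\eta_1\cdots d\eta_{\ell-1}$. The $\eta_j$ lie in order on the horizontal segment from $\eta_\ell$ to $\eta_0$, and
$$ \int_{\eta_\ell<\eta_{\ell-1}<\dots<\eta_1<\eta_0}\ \prod_{j=1}^{\ell-1}\eta_j^{\,b_j-b_{j+1}-1}d\eta_j=\sum_{j=1}^\ell\frac{\eta_0^{\,b_1-b_j}\,\eta_\ell^{\,b_j-b_\ell}}{\prod_{j'\neq j}(b_{j'}-b_j)}. $$
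To see this by induction on $\ell$, differentiate in $\eta_0$ and note that both sides vanish at $\eta_0=\eta_\ell$ for $\ell\geq2$. Collecting the powers of $\zeta$ and $\overline\zeta$, the eigenvalue becomes
$$ 2(2\pi)^\ell(-i)^C\sum_{j=1}^\ell\frac{(-1)^{b_j-b_\ell}}{\prod_{j'\neq j}(b_{j'}-b_j)}\int_0^\infty\!\!\int_\R\zeta^{\frac\lambda2-1+b_j}\,\overline\zeta^{\,\frac\lambda2-1-b_j}e^{-\overline\zeta}\,dt\,dr. $$

Let $\Re a,\Re a'>0$ and $1<\Re(a+a')<2$. Writing $\zeta^{-a}$ and $\overline\zeta^{\,-a'}$ as Laplace transforms, we find
$$ \int_0^\infty\!\!\int_\R\zeta^{-a}\overline\zeta^{\,-a'}e^{-\overline\zeta}\,dt\,dr=\frac\pi{\Gamma(a)\Gamma(a')}\int_0^\infty(1+u)^{a-2}u^{a'-1}du=\Gamma(2-a-a')\frac{\sin\pi a}{1-a}. $$
By analytic continuation the two outer expressions agree whenever $1<\Re(a+a')<2$. So the $j$-th integral above equals $\Gamma(\lambda)\sin\pi(b_j+\frac\lambda2)/(b_j+\frac\lambda2)$. The sum is then the partial fraction expansion of
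$$ \Gamma(\lambda)\sin\pi(b_\ell+\tfrac\lambda2)\Big/\prod_j(b_j+\tfrac\lambda2). $$
Since $C=2b_\ell+\ell-1$, this and Step~1 prove (1).
\end{proof}

\begin{remark}
For $\SU(2,1)$, $E=\C^3$ and $|\mu|=1$, the operator $\pr_{-1}\cZ^{-s}g_s(\cN)$ of Theorem~\ref{thm:closed} acts on $\F_{\mu,k}\otimes E_1$ by
$$ s\,g_s(k+\tfrac12)+(k+1)\big(g_s(k+\tfrac32)-g_s(k+\tfrac12)\big). $$
After multiplication by $ic(s)$ this agrees with Theorem~\ref{thm:eigen}~(1) for $b_1=\frac12$.
\end{remark}

The hypothesis on $\sigma$ in Theorem~\ref{thm:eigen}~(2) cannot be dropped.

\begin{theorem}\label{thm:noncomm}
Let $G=\Sp(n,1)$ and $\sigma=\C^2\otimes\sigma'$, where $\sigma'\in\widehat{\Sp(\ell)}$ is non-trivial. For every $\mu$, the operators $\Kh_{\sigma,\lambda}(\mu)$, $\lambda\in\C$, do not form a commuting family. In particular, they are not simultaneously diagonalizable.
\end{theorem}

\begin{proof}
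Suppose that they commute for one $\mu$. By \eqref{eq:equiv} they commute for all $\mu$. Let $|\mu|=1$ and $s\to i\infty$ in Theorem~\ref{thm:closed}. Then $g_s(k+\frac p4)/g_s(\frac p4)\to(-1)^k$. Moreover, $\log\cZ+i\,dE(\mu)$ lowers the $H$-weight by at least $4$, so
$$ \pr_{-d}\cZ^{-s}=\frac{(is)^d}{d!}\,dE(\mu)^d\pr_d+O(|s|^{d-1}). $$
By Lemma~\ref{lem:corner} it follows that
$$ \frac{\Kh_{\sigma,\lambda}(\mu)}{c(s)\,g_s(\frac p4)\,(is)^d}\longrightarrow(-1)^k\otimes\sigma(m(\exp\mu))\qquad\text{on }\F_{\mu,k}\otimes V_\sigma. $$
Every $\Kh_{\sigma,\lambda}(\mu)$ commutes with this limit. It also commutes with $(-1)^k$, which up to a sign is the action of $(1,-1)\in M_\mu$. So it commutes with $\sigma(m(\exp\mu))$.

From \eqref{eq:matrix} we get $m(\nb)=(-\zeta/|\zeta|,\,1-y\zeta^{-1}y^*)$. We identify $\fz$ with $\operatorname{Im}\mathbb H$ through $t=\operatorname{Im}\zeta=\sum t_j\mathbf i_j$. Then $\sigma(m(\exp\mu))=-\mu\otimes1$, and
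$$ K_{\sigma,\lambda}=-\zeta\otimes\Theta,\qquad\Theta=|\zeta|^{\lambda-\rho-1}\sigma'(1-y\zeta^{-1}y^*). $$
We have shown that $\sum_j\mu_j[\mathbf i_j\otimes1,\Kh_{\sigma,\lambda}(\mu)]=0$ for all $\mu\neq0$. So the Fourier transform in $t$ of
$$ \sum_j[\mathbf i_j\otimes1,\partial_{t_j}K_{\sigma,\lambda}]=-\sum_j[\mathbf i_j,t]\otimes\partial_{t_j}\Theta $$
is supported at $\mu=0$. For $0<\lambda<1$ and $y\neq0$ this function is smooth and tends to $0$ as $t\to\infty$. Hence it vanishes.

This says that $(t\times\nabla_t)\Theta=0$, so $\Theta$ is invariant under rotations of $t$. Take $y=\sqrt2e_1$. Then $1-y\zeta^{-1}y^*$ is the element $(t-1)(t+1)^{-1}$ of the subgroup $\Sp(1)\subseteq\Sp(\ell)$ acting on the first coordinate, and rotations of $t$ act on it by conjugation. Thus $\sigma'$ is constant on the conjugacy classes of this subgroup, and so it is trivial on it. As $\mathfrak{sp}(\ell)$ is simple, $\sigma'$ is trivial, a contradiction.
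\end{proof}

\subsection{Explicit Hilbert spaces in the F-picture}

Let $\pi$ be a non-trivial irreducible unitary representation, and let $\Y\subseteq I_{\sigma,\lambda}$ be as in Proposition~\ref{prop:dual}. In the three cases we put
$$ Q(\mu)=1,\qquad Q(\mu)=c\,\Kh_{\sigma,\lambda}(\mu),\qquad Q(\mu)=c\,\partial_\lambda\Kh_{\sigma,\lambda}(\mu), $$
where $c$ is the constant from that proposition. Let $\Y'\subseteq\Y$ be the null space of the form. It is $\ker A_{\sigma,\lambda}$ in case (ii) and zero otherwise.

\begin{theorem}\label{thm:hilbert}
On the polynomials in $\Psi_\mu(\Y)$, the form $\langle Q(\mu)\xi,\xi'\rangle$ is $M_\mu$-invariant and positive semidefinite. Its null space consists of the polynomials in $\Psi_\mu(\Y')$. Let $W_\mu$ be the Hilbert space completion. Then $f\mapsto\widehat f$, $f\in\Y_0$, extends to a unitary isomorphism from the Hilbert space of $\pi$ onto
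$$ \Big\{\Phi(\mu):\F_\mu\to W_\mu\ \text{measurable}\ :\ \int_{\fz\setminus\{0\}}\sum_{\tau}\tr\big(\Phi(\mu)^*Q(\mu)\pr_\tau\Phi(\mu)\big)\,dm(\mu)<\infty\Big\}. $$
\end{theorem}

\begin{proof}
For $f\in\Y_0$, Theorem~\ref{thm:closed} and \eqref{eq:planch} show that $\|f\|_\pi^2$ is the displayed integral with $\Phi=\widehat f$. In case (iii) we use the family $f_\lambda$ whose restriction to $\Nb$ is constant.

By \eqref{eq:equiv}, the forms on $\Psi_\mu(\Y)$ and $\Psi_{g\mu}(\Y)$ correspond up to a positive factor, which is $1$ for $g\in M$. In case (iii) this uses that $\Kh_{\sigma,\lambda}(\mu)$ vanishes on $\Psi_\mu(\Y)$.

Let $\xi\in\Psi_\mu(\Y)$ be a polynomial. By Lemma~\ref{lem:subreps}, a non-zero elementary function $f$ attached to $\xi$ lies in $\Y_0$. Its squared norm $\|f\|_\pi^2$ is a positive multiple of $\langle Q(\mu)\xi,\xi\rangle$, which proves positivity. The norm vanishes if and only if $f\in\Y'$, that is, if and only if $\xi\in\Psi_\mu(\Y')$. The Fourier transforms of the elementary functions span a dense subspace of the displayed space.

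It remains to show that $\Y_0$ is dense in the Hilbert space of $\pi$. By the Howe--Moore theorem \cite{HM}, $\pi$ has no non-zero vector fixed by $\exp\fz$. So the spectral measure of $\exp\fz$ has no atom at $0$. Choose $\phi_j$ as in Lemma~\ref{lem:smoothing} whose Fourier transforms increase to $1$ on $\fz\setminus\{0\}$. For $f\in\Y$ we then have $\pi(\phi_j)f\in\Y_0$ and $\pi(\phi_j)f\to f$.
\end{proof}

\begin{remark}\label{rem:psi}
In case (ii), and in case (i) with $I_{\sigma,\lambda}$ irreducible, $\Psi_\mu(\Y)$ is all of $\F_\mu\otimes V_\sigma$. If $I_{\sigma,\lambda}$ is reducible in case (i), then $\lambda=0$ and its two summands are the eigenspaces of $A_{\sigma,0}$ \cite{KS}. So $\Psi_\mu(\Y)$ is an eigenspace of $\Kh_{\sigma,0}(\mu)$.

In case (iii), $\Psi_\mu(\Y)$ is a subspace of $\ker\Kh_{\sigma,\lambda}(\mu)$ whose $M_\mu$-types are given by Proposition~\ref{prop:limit}~(1). For $\Spin(n+1,1)$ and $\SU(n,1)$ this determines the subspace, because $\F_\mu\otimes V_\sigma$ is multiplicity-free. For $\SU(n,1)$ the weights $Q(\mu)$ are scalars, given by Theorem~\ref{thm:eigen}~(1).
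\end{remark}

\section{Applications}

We decompose the restrictions to $\Pb$, and then return to the orthogonal groups.

\subsection{Branching laws with respect to \texorpdfstring{$\Pb$}{the opposite parabolic}}

Let $\mathcal O\subseteq\fz$ be a set of unit vectors representing the $MA$-orbits in $\fz\setminus\{0\}$. It has two elements for $\SU(n,1)$ and one otherwise. By Mackey theory, the unitarily induced representations
$$ \Pi_{\mu,\tau}=\Ind_{M_\mu\Nb}^{\Pb}(\tau\otimes\overline\F_\mu),\qquad\mu\in\mathcal O,\ \tau\in\widehat M_\mu, $$
are irreducible and pairwise inequivalent.

\begin{corollary}\label{cor:branching}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$. For $\mu\in\mathcal O$ and $\tau\in\widehat M_\mu$, the multiplicity $[\pi|_K:U_{\tau,\nu}]$ takes a constant value $m_\pi(\mu,\tau)$ for all large $\nu$ with $(-1)^\nu=\tau(\exp\pi\kappa)$, and
$$ \pi|_{\Pb}\simeq\bigoplus_{\mu\in\mathcal O}\ \bigoplus_{\tau\in\widehat M_\mu}m_\pi(\mu,\tau)\,\Pi_{\mu,\tau}. $$
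\end{corollary}

\begin{proof}
Theorem~\ref{thm:hilbert} is the spectral decomposition of $\pi$ under $\exp\fz$, and $MA$ permutes its fibers. The fiber over $\mu$ is $W_\mu\otimes\overline\F_\mu$. On it $\Nb$ acts in the second factor and $M_\mu$ acts diagonally. By the imprimitivity theorem,
$$ \pi|_{\Pb}\simeq\bigoplus_{\mu\in\mathcal O}\Ind_{M_\mu\Nb}^{\Pb}(W_\mu\otimes\overline\F_\mu). $$
Finally $[W_\mu:\tau]=[\Psi_\mu(\Y):\tau]-[\Psi_\mu(\Y'):\tau]$. By Proposition~\ref{prop:limit}~(1) this equals $[\pi|_K:U_{\tau,\nu}]$ for large $\nu$.
\end{proof}

In particular, the restriction is always a discrete sum with finite multiplicities, and it is multiplicity-free for $\Spin(n+1,1)$ and $\SU(n,1)$. For the discrete series, $m_\pi(\mu,\tau)$ is given by Blattner's formula. For a non-tempered $\pi$ it is also the rank of $\Kh_{\sigma,\lambda}(\mu)$ on the multiplicity space of $\tau$.

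\subsection{The normalizing factor for orthogonal groups}\label{sec:gamma}

In this subsection $G=\mathrm{SO}_0(n+1,1)$, $\sigma$ is self-dual, and $\lambda$ is the parameter of \cite{ABF}, which is half of ours. The intertwining operator of \cite{ABF} acts on the $K$-type $\alpha=(\alpha_1,\tau)$ by
$$ \frac{(\frac n2+\sigma_1-\lambda)_{\alpha_1-\sigma_1}}{\Gamma(\frac n2+\alpha_1+\lambda)}\,\pi_\lambda(\tau), $$
where
$$ \pi_\lambda(\tau)=\prod_j\Big(\frac n2-j+\sigma_{j+1}-\lambda\Big)_{|\tau_j|-\sigma_{j+1}}\Big(\frac n2-j+|\tau_j|+\lambda\Big)_{\sigma_j-|\tau_j|}. $$
The main theorem there states that its Fourier transform has the eigenvalues $\gamma(\lambda)|\mu|^{-2\lambda}\pi_\lambda(\tau)$, for an undetermined entire function $\gamma$. We have $\nu=2\alpha_1$, so Proposition~\ref{prop:limit}~(2) and Stirling's formula reprove this and give
$$ \gamma(\lambda)=\frac{4^\lambda}{\Gamma(\frac n2+\sigma_1-\lambda)}. $$
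This function is described as nowhere vanishing in \cite{ABF}, but it has zeros at $\lambda\in\frac n2+\sigma_1+\mathbb N_0$. At these points the image of the operator consists of polynomials, whose Fourier transforms are supported at the origin.

\end{document}
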